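# Exact limits of the thermal emf of a semiconductor structure beyond the temperature approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear thermoelectric response of a semiconductor with contact layers is studied without introducing an electron temperature. The shape and size of the structure are arbitrary, and so is the linearized collision integral. A necessary and sufficient condition is derived for a set of kinetic coefficients to be attainable with given materials. For one contact material and one energy relaxation length the condition is solved in closed form, which gives the exact limits of the thermal emf and of the figure of merit. The thermal emf need not lie between its values in the elastic limit and in the temperature approximation. It can exceed them by an arbitrarily large factor and have either sign.

---

The theory of inhomogeneous thermoelectrics usually assumes that the carriers are in local equilibrium. On this basis Bergman and Levy [1] bounded the thermal emf of two-component media and proved that the figure of merit of a composite cannot exceed that of its best component. Exact relations of the same kind are given in Refs. [2,3]. Gurevich, Logvinov, and Titov [4] treated the opposite situation, a planar layer much thinner than the energy relaxation length $l_\varepsilon$. No electron temperature exists there, and they expressed the emf through the partial conductivities of the layer and its contacts. Later work on the intermediate regime has dealt with specified geometries [5–7]. In the barrier model of Ref. [6], for example, the emf is a weighted mean of the two bulk values.

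To our knowledge, it has not been determined which values can occur when the shape and size are free and neither limit applies. We solve this problem below. The general answer is criterion (12), and its closed forms are Eqs. (19)–(21) and (24).

We consider a structure made of a semiconductor ($i=0$) and contact materials ($i=1,\dots,N$), placed between a heater and a refrigerator. Voids are allowed, and the amounts of the materials are not restricted. As in Ref. [4], the transport is diffusive and energy relaxation in the contact materials is neglected. The degeneracy is arbitrary, and $k_B=1$.

We write the symmetric part of the distribution function as $f_{\rm eq}-e\,u(\varepsilon,\mathbf r)\,\partial f_{\rm eq}/\partial\varepsilon$, where $u$ includes the electric potential, and the lattice temperature as $T+t(\mathbf r)$. The partial current is $-\sigma_i(\varepsilon)\nabla u$, and the lattice heat flux is $-\kappa_i\nabla t$ with $\kappa_i>0$. The local state is the pair $\psi=(u,t)$, and each material defines a form

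$$S_i(\psi,\psi')=\int d\varepsilon\,\sigma_i(\varepsilon)\,uu'+\frac{\kappa_i}{T}\,tt',\qquad S_i[\psi]\equiv S_i(\psi,\psi).\tag{1}$$

The states of local equilibrium make up a plane $\mathcal E$:

$$\psi_X=(X_1+wX_2,\;X_2),\qquad w=(\varepsilon-\mu)/eT,\qquad X\in\mathbb R^2 .\tag{2}$$

The linearized electron-electron and electron-phonon collision integrals together define a symmetric nonnegative form $C$. We assume only that it vanishes exactly on $\mathcal E$. The states belong to the real Hilbert space $\mathcal H$ with scalar product $\langle\cdot,\cdot\rangle=\sum_iS_i+C$.

The kinetic equation is the condition for a minimum of the dissipation

$$D[\psi]=\sum_i\int_{\Omega_i}S_i[\nabla\psi]\,d\mathbf r+\int_{\Omega_0}C[\psi]\,d\mathbf r .\tag{3}$$

A contact layer of vanishing thickness contributes a surface integral of $S_i$, evaluated on the jump of $\psi$. We also count as structures finite networks of semiconductor islands joined by links of the given materials [8]:

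$$D[\psi]=\sum_{\rm links}g_{qq'}\,S_i[\psi_q-\psi_{q'}]+\sum_{\rm islands}V_q\,C[\psi_q],\qquad g_{qq'},V_q\ge0 .\tag{4}$$

Let $\psi=\psi_X$ at the heater and $\psi=0$ at the refrigerator, with $X=(\Delta V,\Delta T)$. The charge and heat currents are then $(I,I_Q/T)=LX$, where

$$X\cdot LX=\inf D,\qquad L=G\begin{pmatrix}1&\alpha\\ \alpha&\alpha^2+y^2\end{pmatrix}.\tag{5}$$

Here $G$ is the conductance, $\alpha$ is the thermal-emf coefficient, and $TGy^2$ is the open-circuit heat conductance. The figure of merit is $ZT=\alpha^2/y^2$, and the current through a load $R_L$ is $\alpha\Delta T/(G^{-1}+R_L)$. We call $L$ *attainable* if it is a limit of matrices of structures. Connecting structures in parallel and rescaling them shows that the attainable matrices form a closed convex cone.

In the layer of Ref. [4], collisions are absent and the two materials are in series at each energy. If material 1 takes up a fraction $\theta$ of the length, the layer is described by the form $S_\theta$ with

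$$\frac1{\sigma_\theta(\varepsilon)}=\frac{1-\theta}{\sigma_0(\varepsilon)}+\frac{\theta}{\sigma_1(\varepsilon)},\qquad \frac1{\kappa_\theta}=\frac{1-\theta}{\kappa_0}+\frac\theta{\kappa_1}.\tag{6}$$

Its matrix $M_\theta$ is given by $X\cdot M_\theta X=S_\theta[\psi_X]$, and we denote its parameters by $\alpha_\theta$ and $y_\theta$ [9]. The values $\theta=0,1$ give the pure materials.

We first eliminate the geometry. Substitute $\psi=\sum_{a=0}^m\chi_a(\mathbf r)\psi_a$ into $D$, where $\psi_0=\psi_X$, the function $\chi_0$ carries the boundary values, and the other $\chi_a$ vanish at both reservoirs. With $\Psi=(\psi_0,\dots,\psi_m)$, this gives

$$P[\Psi]=\sum_i\sum_{a,b=0}^mA^i_{ab}S_i(\psi_a,\psi_b)+\sum_{a,b=1}^mB_{ab}\,C(\psi_a,\psi_b),\tag{7}$$

with nonnegative definite matrices $A^i$ and $B$. We call any expression of this type a pencil [10], and define its matrix $L$ by minimizing over $\psi_1,\dots,\psi_m$. As the set of functions $\chi_a$ is enlarged, this matrix tends to that of the structure. Adding a small multiple of the unit matrix to $A^i$ and $B$ changes $L$ arbitrarily little. Every attainable matrix is therefore a limit of matrices of positive definite pencils.

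The converse also holds: *the matrix of every pencil is attainable.* The difficulty lies in the last term of (7), since real collisions act on the local value of $\psi$ and cannot couple different points.

To prove the converse, take $A^i$ and $B$ positive definite, and make $B$ the unit matrix by a linear change of $\psi_1,\dots,\psi_m$. Positive combinations of the matrices $nn^T$ with $n\in\mathbb Z^{m+1}$ form a convex cone that is dense among nonnegative matrices. This cone therefore contains all positive definite matrices. Applying this to $A^i$ minus a small multiple of the unit matrix, we obtain a finite sum

$$P[\Psi]=\sum_{i,n}g_{in}S_i[n\cdot\Psi]+\sum_{a\ge1}C[\psi_a],\tag{8}$$

in which $g_{in}>0$ for every material and every coordinate vector $n$.

Fix $\delta>0$. Choose a smooth, compactly supported probability density $\rho(p)$ on $\mathbb R^m$. On a cube that contains its support in the interior, let $\tilde\rho$ be $\rho$ plus a positive constant. We require

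$$\int\tilde\rho\le1+\delta,\qquad \int\tilde\rho\,pp^T\le(1+\delta)\eta,\qquad \int\frac{\nabla\rho\,\nabla\rho^T}{\tilde\rho}\le\frac1\eta ,\tag{9}$$

the last two as matrix inequalities. A Gaussian of variance $\eta$ gives equalities with $\delta=0$. Hence (9) is met by a slightly wider Gaussian with $\sqrt\rho$ smoothly cut off far away, and a small enough constant. We vary $\eta$ by dilation, so the side of the cube is proportional to $\sqrt\eta$.

Label the nodes of a network by points $q=(x,p)\in h\mathbb Z^{m+1}$, with $p$ in the cube and $1/h$ an integer. Merge the nodes with $x\le0$ into the refrigerator and those with $x\ge1$ into the heater. Choose the links and islands so that

$$D[\psi]=\sum_qh^{m+1}\tilde\rho(p)\Big\{\sum_{i,n}g_{in}S_i[\partial_n\psi]+\frac1\eta C[\psi]\Big\},\qquad \partial_n\psi=\frac{\psi(q+hn)-\psi(q)}h ,\tag{10}$$

omitting links that leave the cube. This is a finite network of type (4).

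For an upper bound we take the trial function $\psi=x\psi_X+\chi(x)\sum_{a\ge1}p_a\psi_a$. Here $\chi$ is smooth, lies between 0 and 1, vanishes at $x=0,1$, and equals 1 on $[\delta,1-\delta]$. Let $h\to0$ and then $\eta\to0$. The terms containing $\chi'$ disappear, and the first two conditions in (9) give $\limsup D\le P[\Psi]+O(\delta)$.

For a lower bound, let $\psi(q)$ be any admissible distribution. Normalize $\rho$ on the lattice, which changes it by a factor $1+o(1)$, and let a bar denote the sum over $q$ with weight $h^{m+1}\rho$. Define $\psi_a=\overline{\partial_a\psi}$, where $\partial_a$ is the difference along the $a$th axis. The sum over $x$ telescopes, so $\psi_0=\psi_X$.

Now split $\partial_n\psi$ into coordinate differences along a lattice path and shift the summation variable. Each shift changes $\rho$ by $O(h)\tilde\rho$. Since coordinate links of every material are present, the Cauchy–Schwarz inequality gives

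$$\overline{\partial_n\psi}=n\cdot\Psi+r,\qquad S_i[r]=O(h^2)D .$$

The difference $\partial_n\psi$ vanishes outside an $x$ interval of length $1+O(h)$. Convexity therefore gives $S_i[\overline{\partial_n\psi}]\le(1+O(h))\overline{S_i[\partial_n\psi]}$.

For $a\ge1$, summation by parts gives $\psi_a=-\sum h^{m+1}(\partial_a^-\rho)\psi$, where $\partial_a^-$ is the backward difference and the sum runs over the islands. By Bessel's inequality and the last condition in (9),

$$\sum_{a\ge1}C[\psi_a]\le\frac{1+o(1)}\eta\sum_qh^{m+1}\tilde\rho\,C[\psi].$$

Thus $P[\Psi]\le(1+o(1))D[\psi]$ as $h\to0$, uniformly in $\psi$. The two bounds show that the matrices of the networks (10) approach that of the pencil, which proves the converse.

We can now describe all attainable matrices. Consider the bounded operators $K$ on $\mathcal H$ for which

$$S_i(\psi,K\psi)\ge0\quad(i=0,\dots,N),\qquad C(\psi,K\psi)\ge0\qquad\text{for all }\psi .\tag{11}$$

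Apply the last inequality to $v+s\psi$, with $v\in\mathcal E$ and $s\to\pm0$. It gives $C(\psi,Kv)=0$ for all $\psi$, so $Kv\in\mathcal E$. Consequently $K\psi_X=\psi_{kX}$ for some $2\times2$ matrix $k$. The main result is as follows.

*A symmetric matrix $L$ is attainable if and only if*

$$(kX)\cdot LX\ge0\quad\text{for all }X\text{ and all }K\text{ satisfying (11)}.\tag{12}$$

For necessity it is enough to consider a positive definite pencil. It is coercive in $\psi_1,\dots,\psi_m$ and thus has a minimizer $\Psi$. The minimum condition gives $P(\Psi,\Psi')=X'\cdot LX$ whenever $\psi'_0=\psi_{X'}$. Take $\psi_a'=K\psi_a$ and write $A^i$ and $B$ as sums of nonnegative rank-one matrices. Every term is then nonnegative by (11).

For sufficiency we use a separation argument [10]. Suppose that $L$ satisfies (12) but is not attainable. Taking $K=1$ shows that $L\ge0$. There is a symmetric matrix $Q$ with ${\rm tr}\,QL<0$ and ${\rm tr}\,QL'\ge0$ for all attainable $L'$. Add to $Q$ a small multiple $\gamma>0$ of the unit matrix. The result is indefinite, so it equals $(XY^T+YX^T)/2$ for some vectors $X,Y$, and

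$$Y\cdot LX<0,\qquad Y\cdot L'X\ge\gamma\,{\rm tr}\,L'\quad\text{for all attainable }L'.\tag{13}$$

Let $J$ be a continuous linear functional on $\mathcal H$ with $J(\psi_{X'})=X'\cdot LX$ for all $X'$. By (12), the functional $K\mapsto J(K\psi_X)$ is nonnegative on all operators (11). The bounded operators are the dual space of the trace class. By the Hahn–Banach theorem, this functional is therefore a trace-norm limit of finite sums of the functionals $K\mapsto F(\varphi,K\varphi)$, with $F\in\{S_i,C\}$.

Take such a sum with an error of trace norm at most $\delta$. The error has finite rank, so it can be written as $\sum_r\langle\varphi_r',K\varphi_r\rangle$ with $\sum\|\varphi_r\|^2=\sum\|\varphi'_r\|^2\le\delta$. Splitting the scalar product into the forms $S_i$ and $C$, we obtain the exact identity

$$J(K\psi_X)=\sum_lF_l(\varphi_l',K\varphi_l),\qquad \sum_lF_l[\varphi_l-\varphi_l']\le4\delta ,\tag{14}$$

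for all bounded $K$.

Choose a basis $\Psi=(\psi_X,\psi_1,\dots,\psi_m)$ of the span of $\psi_X$ and the $\varphi_l$, and write $\varphi_l=n_l\cdot\Psi$. The expression $P[\Psi']=\sum_lF_l[n_l\cdot\Psi']$ is a pencil, so its matrix $L'$ is attainable. Since $K$ can take the basis to any set of vectors $\Psi'$, Eq. (14) gives

$$|P(\Psi,\Psi')-J(\psi'_0)|\le2\sqrt{\delta\,P[\Psi']} .$$

Let $\Psi'$ run through a minimizing sequence with $\psi_0'=\psi_Y$. Then $P[\Psi']\to Y\cdot L'Y$ and $P(\Psi,\Psi')\to Y\cdot L'X$. Hence

$$Y\cdot LX\ge\gamma\,{\rm tr}\,L'-2|Y|\sqrt{\delta\,{\rm tr}\,L'}\ge-\delta|Y|^2/\gamma .$$

As $\delta\to0$ this contradicts (13), and the criterion is proved.

The spatial coordinates have disappeared from (11) and (12). For a finite number of energy groups, testing a given $L$ is a problem of semidefinite programming. The strength of the collisions has disappeared as well, since multiplying $C$ by a positive constant does not change (11).

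The criterion has a useful geometric consequence. For positive definite $L$, put

$$\hat L=\frac L{\sqrt{\det L}}=\frac1y\begin{pmatrix}1&\alpha\\ \alpha&\alpha^2+y^2\end{pmatrix}.\tag{15}$$

Let $\omega_k(L)$ be half the difference of the off-diagonal elements of $k^TL$. The symmetric part $H$ of $k^TL$ satisfies

$$\det H=\det k\,\det L-\omega_k(L)^2,\qquad {\rm tr}\,(L^{-1}H)={\rm tr}\,k .$$

Since $M_0$ is attainable, ${\rm tr}\,k$ and $\det k$ are nonnegative. Condition (12) is thus equivalent to $|\omega_k(\hat L)|\le\sqrt{\det k}$, and $\omega_k$ is linear. It follows that, for any collision integral, *a positive definite $L$ is attainable whenever*

$$\hat L=\sum_\nu c_\nu\hat L_\nu,\qquad \sum_\nu|c_\nu|\le1,\tag{16}$$

*with attainable $L_\nu$.* The coefficients may be negative.

To obtain a closed form, we take one contact material, with $\sigma_1\not\equiv0$ and $\sigma_1=0$ wherever $\sigma_0=0$. We also take the relaxation model [11]

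$$C[\psi]=l_\varepsilon^{-2}\min_{v\in\mathcal E}S_0[\psi-v].\tag{17}$$

In this model every departure from local equilibrium in the semiconductor decays over the same length $l_\varepsilon$.

Insert (17) into a positive definite pencil with $B=1$. Each $\psi_a$ acquires its own equilibrium state $v_a$. The pencil becomes $\mathsf a_0\otimes S_0+\mathsf a_1\otimes S_1$, where $\mathsf a_0$ and $\mathsf a_1$ are nonnegative scalar quadratic forms. Their variables are the equilibrium states $v=(\psi_X,v_1,\dots,v_m)$ and the unrestricted states $\psi_1,\dots,\psi_m$.

The sum $\mathsf a_0+\mathsf a_1$ is positive definite in the $\psi_a$. We remove its cross terms by shifting the $\psi_a$ by linear functions of $v$. We then reduce its $\psi$ part to a sum of squares, while diagonalizing that of $\mathsf a_0$, whose eigenvalues $\theta_a$ lie in $[0,1]$. Completing the squares gives

$$\mathsf a_0=\sum_a\theta_a\Big(\psi_a+\frac{\ell_a}{\theta_a}\Big)^2+\mathsf a_0'(v),\qquad \mathsf a_1=\sum_a(1-\theta_a)\Big(\psi_a-\frac{\ell_a}{1-\theta_a}\Big)^2+\mathsf a_1'(v).$$

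Here $\ell_a$ is linear in $v$, and $\mathsf a_0',\mathsf a_1'\ge0$. If $\theta_a$ is 0 or 1, then $\ell_a=0$ and the term drops out of the minimum. Each remaining pair of terms describes two conductances in series at every energy. Its minimum over $\psi_a$ is $S_{\theta_a}[\ell_a]/[\theta_a(1-\theta_a)]$.

Only equilibrium states are now left. Writing $v_b=\psi_{X_b}$ with $X_0=X$, we have

$$X\cdot LX=\min_{X_1,\dots,X_m}\sum_\nu g_\nu\,x_\nu\cdot M_{\theta_\nu}x_\nu,\qquad x_\nu=\sum_bn_{\nu b}X_b,\qquad g_\nu\ge0 .$$

Let $X_b=\Xi_bX$ be a minimizer, with $\Xi_0=1$, and put $U_\nu=\sum_bn_{\nu b}\Xi_b$. The minimum conditions and the definition of $L$ read

$$\sum_\nu g_\nu n_{\nu b}M_{\theta_\nu}U_\nu=\delta_{b0}L .$$

Multiply this on the left by $\Xi_b^T$, or on the right by the adjugate of $\Xi_b$, and sum over $b$. The adjugate is a linear operation on $2\times2$ matrices, so we obtain two identities of the Tellegen type [12]:

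$$L=\sum_\nu g_\nu U_\nu^TM_{\theta_\nu}U_\nu=\sum_\nu g_\nu(\det U_\nu)\,M_{\theta_\nu}.\tag{18}$$

Minkowski's determinant inequality, applied to the first sum, gives

$$\sqrt{\det L}\ge\sum_\nu g_\nu|\det U_\nu|\sqrt{\det M_{\theta_\nu}} .$$

The second sum therefore has the form (16), with planar layers as the $L_\nu$. Conversely, the planar layers are attainable, so (16) applies to them. *In model (17), a positive definite $L$ is attainable if and only if*

$$\hat L\in\overline{\rm conv}\,\{\pm\hat M_\theta:\ 0\le\theta\le1\}.\tag{19}$$

The planar problem of Ref. [4] thus determines the possible responses of structures of every shape and size. The hull in (19) is compact, because $\sigma_\theta$ lies between $\sigma_0$ and $\sigma_1$, and $\kappa_\theta$ between $\kappa_0$ and $\kappa_1$. The off-diagonal element of $\hat L$ is $\pm\sqrt{ZT}$, so

$$\sup ZT=\sup_{0\le\theta\le1}(ZT)_\theta .\tag{20}$$

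This replaces the Bergman–Levy bound, in which only $\theta=0$ and $\theta=1$ appear.

The limit of the thermal emf also follows from (19). For $\alpha_*>\sup_\theta\alpha_\theta$, put $\beta_\theta=\alpha_*-\alpha_\theta$. *The largest attainable coefficient $\alpha_{\max}$ is the infimum of those $\alpha_*$ for which, with some $R>0$,*

$$\sup_\theta\Big[\beta_\theta+\frac{(y_\theta-R)^2}{\beta_\theta}\Big]\le\inf_\theta\Big[\beta_\theta+\frac{(y_\theta+R)^2}{\beta_\theta}\Big].\tag{21}$$

The smallest coefficient is found by reversing the signs of all the $\alpha$.

Indeed, (21) says that for some $\Gamma>0$ all the layers satisfy

$$\big|\beta^2-\Gamma\beta+y^2+R^2\big|/y\le2R,\qquad \beta=\alpha_*-\alpha .\tag{22}$$

The left side is the modulus of a linear function of $\hat L$. Hence (22) holds throughout the hull, and it implies $\beta\ge0$.

Conversely, let $\alpha_*>\alpha_{\max}$. The closed convex set of positive matrices with $\det L\ge1$ and $\alpha\ge\alpha_*$ does not meet the hull. Some linear function therefore exceeds 1 on this set and has modulus at most 1 on the hull. On matrices (15) it has the form $[\lambda_1(\beta^2+y^2)-\lambda_2\beta+\lambda_3]/y$. At $\beta=0$ it exceeds 1 for every $y$, so $\lambda_1,\lambda_3>0$ and $2\sqrt{\lambda_1\lambda_3}\ge1$. Dividing by $\lambda_1$ gives (22) with $R^2=\lambda_3/\lambda_1$.

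We now compare these results with the two limiting cases. In a structure much smaller than $l_\varepsilon$, the collision term and the variables $v_1,\dots,v_m$ are absent. Each $U_\nu$ is then a multiple of the unit matrix, and (18) is a positive combination of the $M_\theta$. This is the spectral representation for two-phase media [13], applied at each energy. It confines $\alpha$ to the range of the planar values $\alpha_\theta$.

In the temperature approximation all states lie in $\mathcal E$, and only $\theta=0,1$ occur in (18). Then $\hat L=c_0\hat M_0+c_1\hat M_1$ with $|c_0|+|c_1|\le1$. Opposite signs would give $\det\hat L\le(|c_0|-|c_1|)^2<1$, which is impossible. We recover the known result that $\alpha$ lies between $\alpha_0$ and $\alpha_1$.

Neither restriction survives at finite $l_\varepsilon$. Let the contact material be a poor conductor, $\sigma_1=\lambda\tilde\sigma$ with $\lambda\to0$, where $\tilde\sigma$ is positive at the same energies as $\sigma_0$. We keep $\kappa_1$ fixed, so that $y_1\propto\lambda^{-1/2}$. A layer with $\theta=\lambda s$ tends to one with partial conductivity $(1/\sigma_0+s/\tilde\sigma)^{-1}$ and lattice conductivity $\kappa_0$. Denote its parameters by $\alpha^{(s)}$ and $y^{(s)}$, and put

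$$\zeta=\sup_{s,s'\ge0}\frac{|\alpha^{(s)}-\alpha^{(s')}|}{y^{(s)}+y^{(s')}} .\tag{23}$$

Thus $\zeta^2$ is the figure of merit of the best thermocouple made of two such layers. *If $\zeta>0$, then in model (17)*

$$\alpha_{\max}\simeq-\alpha_{\min}\simeq y_1\,\frac{\sqrt{1+\zeta^2}-1}{2\zeta}\qquad(\lambda\to0),\tag{24}$$

*and for any other collision integral the attainable range is at least as wide.*

To reach these values, choose two of the layers, marked by one and two primes, and form

$$W=\frac{y'\hat M'-y''\hat M''}{y'+y''}.$$

Its elements are $W_{11}=0$, a bounded $W_{22}$, and $W_{12}\to\zeta'$, where $\zeta'$ can be taken arbitrarily close to $\zeta$ or to $-\zeta$. Put

$$L=d\,\hat M_1+\xi W+\tau\frac{y_0}{y_1}\hat M_0,$$

with positive constants such that $\xi+d<1$ and $d(d+\tau)>1+\xi^2\zeta'^2$. As $\lambda\to0$, we have $L_{11}=(d+\tau)/y_1$, $L_{12}\to\xi\zeta'$, and $L_{22}/y_1\to d$. For small $\lambda$ the determinant therefore exceeds 1, while the moduli of the coefficients of the normalized layers add up to less than 1. By (16), $L$ is attainable for any $C$. The ratio $\alpha/y_1\to\xi\zeta'/(d+\tau)$ can be brought arbitrarily close to

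$$\pm\frac{\zeta\,\xi(1-\xi)}{1+\xi^2\zeta^2}.\tag{25}$$

The maximum of its modulus, at $\xi=(\sqrt{1+\zeta^2}-1)/\zeta^2$, is the factor in (24).

For the opposite bound, note that by (23) the intervals $|\alpha-\alpha^{(s)}|\le\zeta y^{(s)}$ intersect in pairs. They therefore have a common point $\alpha_c$. All the layers then satisfy, uniformly in $\theta$,

$$\frac{|\alpha-\alpha_c|}{\zeta y}+\frac{\alpha^2+y^2}{y\,y_1}\le1+o(1).\tag{26}$$

Indeed, if $\theta/\lambda$ stays bounded, the second term tends to zero and the first is at most $1+o(1)$. If $\theta/\lambda\to\infty$, then $\alpha_\theta\to\alpha_1$ and $y_\theta\to\infty$, so the first term tends to zero. In that case $y_\theta^2/y_1^2\simeq\theta\kappa_\theta/\kappa_1\le1$.

The left side of (26) is an even convex function of $\hat L$, so (19) extends the inequality to all structures. Call its first term $\xi$. If $|\alpha|$ is of order $y_1$, then (26) forces $y\to\infty$, and hence $|\alpha|/y=\xi\zeta+o(1)$. Substituting this into (26) bounds $|\alpha|/y_1$ by the modulus of (25) plus $o(1)$. This proves (24).

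As an example, take a nondegenerate gas and two media that differ in the exponent of the momentum relaxation time:

$$\sigma_0\propto\varepsilon^{r+3/2}e^{-\varepsilon/T},\qquad \tilde\sigma\propto\varepsilon^{r'+3/2}e^{-\varepsilon/T},\qquad r\ne r'.$$

The ratios $\sigma_\theta/\sigma_0$ and $\sigma_1/\sigma_\theta$ are strictly monotonic in the same direction for $0<\theta<1$. Hence $\alpha_\theta$ lies between $\alpha_0$ and $\alpha_1$. The same argument for the limiting layers gives $\zeta>0$.

In both limiting theories, every structure then has its thermal-emf coefficient in a fixed interval of width $|r-r'|/|e|$. With finite $l_\varepsilon$, the same two materials give coefficients of order $\lambda^{-1/2}$ and of either sign. No interpolation between the two limits can therefore be valid for all shapes.

The effect can be interpreted as a thermopile. A thin barrier filters electrons by energy, so the semiconductor with and without it behaves as two different thermoelectric legs. A thick piece of the same barrier material passes heat but almost no charge, a role played by a separate third phase in the composites of Ref. [14]. Thermalized islands couple the legs to these heat links. In model (17), Eq. (20) shows that the gain in emf brings no gain in the figure of merit over the best planar layer.

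These results are linear in $\Delta T$ and exclude a magnetic field and phonon drag. Criterion (12) holds for any collision integral of the semiconductor, whereas the upper bounds in (19)–(21) and (24) are proved only for model (17). If the contact materials have different collision integrals of their own, condition (12) remains necessary once their inequalities are added to (11). We have not proved sufficiency in that case.

---

[1] D. J. Bergman and O. Levy, J. Appl. Phys. **70**, 6821 (1991).

[2] J. P. Straley, J. Phys. D **14**, 2101 (1981); M. Milgrom and S. Shtrikman, Phys. Rev. A **40**, 1568 (1989).

[3] Y. Grabovsky, arXiv:2010.05051.

[4] Yu. G. Gurevich, G. N. Logvinov, and O. Yu. Titov, Fiz. Tekh. Poluprovodn. **28**, 113 (1994) [Semiconductors **28**, 68 (1994)].

[5] R. Kim and M. S. Lundstrom, J. Appl. Phys. **110**, 034511 (2011).

[6] V. Vargiamidis, M. Thesberg, and N. Neophytou, arXiv:1908.01090.

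[7] A. Beardo, A. Ramos-Martín, J. Tur-Prats, F. X. Alvarez, and J. Camacho, arXiv:2610.32272.

[8] This is the usual lumped idealization. A link is a narrow channel or small contact in which collisions are negligible, and $g$ is its geometric factor. An island has volume $V_q$ and negligible internal resistance. A fully thermalized island acts as a probe in the sense of M. Büttiker, Phys. Rev. B **33**, 3020 (1986). The idealization is needed only to attain the bounds. The bounds themselves hold for all bodies (3).

[9] The function $Z(\varepsilon)$ of Ref. [4] corresponds to $(1-\theta)\sigma_1/\theta\sigma_0$. The open-circuit coefficient found there is $\alpha_\theta-\alpha_1$, that is, it is referred to the contact material.

[10] Positive pencils are familiar from Bessmertnyĭ's theory of network functions; see D. S. Kalyuzhnyĭ-Verbovetzkiĭ, arXiv:math/0301107, and, for composites, A. Welters, arXiv:2512.09860. The use of cone separation follows an idea of J. Agler, Oper. Theory Adv. Appl. **48**, 47 (1990). No result of these papers is needed here.

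[11] This is a collision model of the type introduced by P. L. Bhatnagar, E. P. Gross, and M. Krook, Phys. Rev. **94**, 511 (1954).

[12] B. D. H. Tellegen, Philips Res. Rep. **7**, 259 (1952).

[13] D. J. Bergman, Phys. Rep. **43**, 377 (1978); G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002), Chap. 18.

[14] J. Nam, arXiv:2610.36742.
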